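\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}

\title{Abundance of solutions and a sharp converse to the Ambrosetti-Prodi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(u)=-\Delta u-f(u)$, where $f$ is continuous, grows less than quadratically and jumps over the first eigenvalue. For a generic nonconvex $f$, Calanchi, Tomei and Zaccur found points with four preimages under $F$. We determine the optimal bound. Under Dirichlet conditions, the number of preimages is either at most two or unbounded. It is unbounded for every nonconvex $f$, and if such an $f$ is smooth, $F$ has Morin singularities of all orders. Under Neumann or periodic conditions, nonconvexity forces four preimages and, for smooth $f$, swallowtails. Neither conclusion can be improved.
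\end{abstract}

\noindent{\bf MSC-class:} 35B32, 35J61, 58K05.

\bigskip

The Ambrosetti-Prodi theorem counts the solutions of $-\Delta u-f(u)=g$ when $f$ is convex and its slope crosses the first eigenvalue. We ask how many solutions there can be without convexity, when $f$ is fixed and $g$ is free.

Let $\Omega\subset\RR^n$ be a bounded connected open set with Lipschitz boundary. We take the Laplacian with Dirichlet or Neumann conditions, or with periodic conditions when $\Omega$ is a box. The eigenvalues of $-\Delta$ are $\mu_1<\mu_2\le\dots$, with $L^2$-orthonormal eigenfunctions $\psi_1>0,\psi_2,\dots$ Fix a finite $p>n$, $p\ge2$. Let $Y=L^p(\Omega)$, and let $X$ consist of the functions $u$ in the domain of $\Delta$ with $u,\Delta u\in Y$, under the graph norm. On a smooth domain, $X$ is $W^{2,p}(\Omega)$ with the boundary condition. Elements of $X$ are bounded, and for a continuous $f:\RR\to\RR$ we set
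\[ F:X\to Y,\quad F(u)=-\Delta u-f(u),\qquad \cN(f)=\sup_{g\in Y}\ \#F^{-1}(g). \]

\begin{theo*}[Ambrosetti-Prodi \cite{AP}, Manes-Micheletti \cite{MM}]
Take Dirichlet conditions on a smooth domain and a smooth $f$ with $f''>0$ and $-\infty<\inf f'<\mu_1<\sup f'<\mu_2$. Then $\cN(f)=2$.
\end{theo*}

In fact $F$ is then a global fold (\cite{BP}, \cite{BC}). The following converse answered a question of Dancer. It holds for a class of boundary conditions containing the three above.

\begin{theo*}[Calanchi-Tomei-Zaccur \cite{CTZ}]
Let $f$ be smooth, with $f'$ bounded and $\sup f'<\mu_2$, and let $\limsup_{-\infty}f'<\mu_1<\liminf_{+\infty}f'$. Suppose that $f''$ has a zero, and assume the genericity condition that $f'-\mu_1$, $f''$ and $f'''$ share no zeros. Then $\cN(f)\ge4$ and $F$ has a cusp.
\end{theo*}

Four is the bound quoted in \cite{STZ}, and we know of no later improvement. To state our results, set
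\[ a=\limsup_{s\to-\infty}\frac{f(s)}s,\qquad b=\liminf_{s\to+\infty}\frac{f(s)}s , \]
allowing infinite values. We draw on three hypotheses.
\begin{itemize}
\item[(1)] (growth) $f$ is continuous and $f(s)/s^2\to0$ as $|s|\to\infty$.
\item[(2)] (jump over $\mu_1$) $a<\mu_1<b$.
\item[(3)] (no interaction with $\mu_2$) $f$ is smooth, $f'$ is bounded and $\sup f'<\mu_2$.
\end{itemize}
The nonlinearities in both theorems above satisfy all three. Morin singularities are recalled in Section \ref{s:jets}. Those of orders $1,2,3,4$ are folds, cusps, swallowtails and butterflies.

\begin{theo}\label{t:1}
Suppose $(1)$ and one of the following.
\begin{itemize}
\item[(D)] The boundary condition is Dirichlet, $(2)$ holds and $f$ is not convex.
\item[(H)] $a<\mu_i<b$ for some $i\ge2$.
\end{itemize}
Then for every $N$ there is a nonempty open set of points $g\in Y$ with at least $N$ preimages. If $f$ is smooth, $F$ has Morin singularities of every order in $C_c^\infty(\Omega)$.
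\end{theo}

The proof is in Section \ref{s:1}. No genericity is assumed, and the count needs no derivative of $f$. Case (H) includes convex functions, and leads to a complete classification, proved in Section \ref{s:2}. Throughout, intervals have positive length.

\begin{theo}\label{t:2}
Take Dirichlet conditions and suppose $(1)$ and $(2)$.
\begin{itemize}
\item[(a)] If $f$ is convex, $b\le\mu_2$, and $f$ is not affine with slope $\mu_1$ or $\mu_2$ on any interval containing $0$, then $\cN(f)=2$. In every other case $\cN(f)=\infty$.
\item[(b)] Suppose also $(3)$, and let $f$ be nonconvex and affine on no interval. Then for every $N\ge0$ some $g$ has exactly $N$ preimages. If $f$ is real analytic, no $g$ has infinitely many.
\end{itemize}
\end{theo}

For the other two boundary conditions the answer is different, and the bound of \cite{CTZ} turns out to be optimal. This is shown in Section \ref{s:3}.

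\begin{theo}\label{t:3}
Take Neumann or periodic conditions.
\begin{itemize}
\item[(a)] Suppose $(1)$ and $(2)$, with $f$ not convex. Then a nonempty open set of points $g$ has at least four preimages. If $f$ is smooth, $F$ has a swallowtail in $C_c^\infty(\Omega)$.
\item[(b)] As $f$ ranges over the nonconvex functions satisfying $(2)$ and $(3)$, the finite values of $\cN(f)$ are exactly $4,6,8,\dots$ Some real analytic $f$ satisfies all the hypotheses of the Calanchi-Tomei-Zaccur theorem, has $\cN(f)=4$, and gives no Morin singularity of order above three.
\end{itemize}
\end{theo}

What separates the two situations is that the Dirichlet ground state takes arbitrarily small positive values. Nonlinearities of quadratic or faster growth are not covered here.

The closest ancestor of our method is Lemma 3.5 of Malta, Saldanha and Tomei \cite{MST}. For the periodic operator $u\mapsto u'+f(u)$, it detects singularities of order $k$ through the convex hull of the curve $(f',\dots,f^{(k)})$. Replacing fast oscillations by averages is Young's device \cite{Y}, and the mixtures of Section \ref{s:mix} play the role of the two-valued potentials of \cite{CTZ}. Fibers come from Berger and Podolak \cite{BP}. Pol\'a\v{c}ik \cite{Po} prescribed the jet of a reduced equation by integrating free coefficients against products of eigenfunctions. Our coefficients are not free, being derivatives of a single $f$.

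Large numbers of solutions are known to arise by other mechanisms. Molle and Passaseo \cite{MP} let the number of crossed eigenvalues go to infinity, and Dancer and Yan \cite{DY} take $f$ superlinear. For periodic problems, see Lins Neto \cite{LN} on polynomials with variable coefficients and Ortega \cite{O} on the pendulum. Ruf \cite{R} found butterflies for a cubic Neumann problem. In Theorem \ref{t:1}, $f$ is fixed, may be Lipschitz, and may cross just one eigenvalue.

\section{Proof of Theorem \ref{t:1}}\label{s:1}

The plan is as follows. Near a critical point, $F$ is described by a real function on each fiber, its height. The Taylor coefficients of the height depend on $u$ only through the functions $f^{(j)}(u)$, and they are continuous for a weak norm (Section \ref{s:jets}). If $u$ oscillates fast, these functions may be replaced by averages. Suitable averages make the equation linear and resonant, so that the height is constant (Section \ref{s:mix}). A separation argument then shows which nearby jets can be reached (Section \ref{s:sing}). Until Section \ref{s:count}, $f$ is smooth.

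\subsection{Linear facts and a reference potential}

We use two standard facts, valid for every $q\in L^\infty(\Omega)$. See \cite[Chapters 8 and 9]{GT}, and \cite{Ni} for Neumann conditions on Lipschitz domains.
\begin{itemize}
\item[(L1)] A weak solution of $-\Delta u-qu=y\in Y$ lies in $X$. Also $X\subset C^1(\Omega)$, and $X$ embeds continuously in $C^{0,\alpha}(\overline\Omega)$ for some $\alpha>0$.
\item[(L2)] The lowest eigenvalue of $-\Delta-q$ is simple, with an eigenfunction positive in $\Omega$.
\end{itemize}
Thus $-\Delta-q:X\to Y$ is Fredholm of index zero, and $F$ is smooth when $f$ is. The $L^2$ product is $\langle u,v\rangle$.

\begin{lemma}\label{l:q}
Let $a<\mu_i<b$. There is a smooth $q:\overline\Omega\to(a,b)$ for which $\ker(-\Delta-q)$ is spanned by one function $\phi$, with $\|\phi\|_2=1$. For $i=1$ we may take $q=\mu_1$ and $\phi=\psi_1$. For $i\ge2$ we may take $\phi$ to change sign.
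\end{lemma}

\begin{proof}
Let $i\ge2$, and let $V$ be the eigenspace of $\mu_i$. Choose $x_0\in\Omega$ at which some element of $V$ is nonzero. The form $v\mapsto v(x_0)^2$ on $V$ has rank one, so its top eigenvalue is simple. The same holds for $v\mapsto\int\chi v^2$ if $\chi\in C_c^\infty(\Omega)$ is close to the Dirac mass at $x_0$. By first order perturbation theory \cite{K}, for small $\epsilon>0$ the operator $-\Delta-\epsilon\chi$ has a simple eigenvalue $\lambda$, which tends to $\mu_i$ as $\epsilon\to0$. It is not the lowest, so its eigenfunction changes sign by (L2). Take $q=\lambda+\epsilon\chi$.
\end{proof}

\subsection{Fibers and jets of the height}\label{s:jets}

Fix $q$ and $\phi$ as in Lemma \ref{l:q}. Put $\Pi y=y-\langle y,\phi\rangle\phi$ and $W=\Pi Y$. Define $R:Y\to X$ by
\[ (-\Delta-q)Ry=\Pi y,\qquad \langle Ry,\phi\rangle=0 . \]
Consider the map
\[ \Phi:X\to W\times\RR,\qquad \Phi(u)=(\Pi F(u),\langle u,\phi\rangle). \]
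Where $\Phi$ is a local diffeomorphism, its inverse $u(z,t)$ satisfies
\[ F(u(z,t))=z+h(z,t)\,\phi . \]
The curves $t\mapsto u(z,t)$ are the {\it fibers} and $h$ is the {\it height}. Set $h_j(u)=\partial_t^jh(\Phi(u))/j!$. The derivative $DF(u)$ is invertible exactly when $h_1(u)\ne0$.

A point $u$ is a {\it Morin singularity of order $k$} if, in such coordinates,
\[ h_1(u)=\dots=h_k(u)=0,\qquad h_{k+1}(u)\ne0,\qquad D(h_1,\dots,h_k)(u)\ \hbox{ is onto } \RR^k. \]
The height then has the normal form $t^{k+1}+x_{k-1}t^{k-1}+\dots+x_1t$ (\cite{Mo}, \cite{MST}), a fact we shall not need.

Let $Z$ be the algebra $C^{0,\alpha/2}(\overline\Omega)$. For $\beta\in L^\infty(\Omega)$ define
\[ |\beta|_*=\sup_{\|v\|_Z\le1}\big(\|R(\beta v)\|_Z+|\langle\beta v,\phi\rangle|\big)\le C\|\beta\|_\infty , \]
and let $E$ be the completion of $L^\infty(\Omega)$ in this norm. Fix $d\ge2$, let $e_1,\dots,e_d$ be the standard basis of $\RR^d$, and put
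\[ A(s)=\Big(f'(s),\frac{f''(s)}{2!},\dots,\frac{f^{(d)}(s)}{d!}\Big)\in\RR^d . \]

\begin{prop}\label{p:H}
\begin{itemize}
\item[(i)] A weak$^*$ convergent sequence in $L^\infty(\Omega)$ converges in $E$, to the same limit.
\item[(ii)] There is a smooth map $H:\{\beta\in E^d:|\beta_1|_*<1\}\to\RR^d$ with
\[ H(0)=0,\qquad DH(0)\beta=-\Big(\int_\Omega\beta_j\,\phi^{j+1}\Big)_{j=1}^d , \]
and with the following property. If $u\in X$ and $\beta=A(u)-qe_1$ has $|\beta_1|_*<1$, then $\Phi$ is a local diffeomorphism at $u$ and $(h_1,\dots,h_d)(u)=H(\beta)$.
\end{itemize}
\end{prop}

The proof is deferred to the Appendix.

\subsection{Mixtures}\label{s:mix}

Let $K\subset\RR^d$ be the closed convex hull of $A(\RR)$. A {\it mixture} is a finite sum
\[ M(x)=\sum_l\theta_l(x)P_l,\qquad P_l\in K,\quad \theta_l\in C^\infty(\overline\Omega),\quad\theta_l\ge0,\quad\sum_l\theta_l=1 . \]
Mixtures form a convex set $\cM$. We approximate them by functions $A(u)$ with $u$ oscillating.

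Write $\{s\}$ for the fractional part of $s$. Choose $\zeta_m\in C_c^\infty(\Omega)$ with $0\le\zeta_m\le1$, supported away from the hyperplanes $mx_1\in\mathbb Z$, such that the measure of $\{\zeta_m\ne1\}$ tends to $0$. For $G\in C(\overline\Omega\times[0,1])$,
\begin{equation}\label{e:RL}
G(x,\{mx_1\})\ \to\ \int_0^1G(x,y)\,dy\qquad\hbox{weak$^*$ in }L^\infty(\Omega).
\tag{$\ast$}
\end{equation}
For products $G_1(x)G_2(y)$ this is the Riemann-Lebesgue lemma, and sums of products are dense. Bounded changes on $\{\zeta_m\ne1\}$ do not affect the limit.

Let $\Sigma=\{\tau\in\RR^{d+1}:\tau_i\ge0,\ \sum\tau_i=1\}$.

\begin{prop}\label{p:real}
Given $M_0,\dots,M_d\in\cM$ and $\delta>0$, there is a smooth map $\tau\mapsto u_\tau$ from $\Sigma$ to $X$, with values in $C_c^\infty(\Omega)$, such that $\tau\mapsto A(u_\tau)$ and $\tau\mapsto\sum\tau_iM_i$ are $\delta$-close in $C^1(\Sigma,E^d)$.
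\end{prop}

\begin{proof}
Only finitely many points $P_l$ occur in the $M_i$. Each is close to a convex combination of values of $A$. Hence it is close to $\int_{-r}^rA\,\nu_l$, where $\nu_l$ is a smooth, strictly positive probability density on a common interval $[-r,r]$. After a uniformly small change of the $M_i$ we may thus assume that
\[ \sum_i\tau_iM_i(x)=\int_{-r}^rA(s)\,\nu(x,\tau,s)\,ds , \]
where $\nu$ is smooth, strictly positive, and a probability density in $s$.

Define $Q(x,\tau,y)\in[-r,r]$, for $y\in[0,1]$, by $\int_{-r}^Q\nu\,ds=y$. Then $Q$ is smooth and $\int_0^1A(Q)\,dy=\sum\tau_iM_i$. Set
\[ u^m_\tau(x)=\zeta_m(x)\,Q(x,\tau,\{mx_1\})\in C_c^\infty(\Omega). \]
By \eqref{e:RL} and Proposition \ref{p:H}(i), for each $\tau$ the function $A(u^m_\tau)$ and its first derivatives in $\tau$ converge in $E^d$ to $\sum\tau_iM_i$ and its derivatives. The first and second derivatives in $\tau$ are bounded in $L^\infty$ independently of $m$, so the convergence is uniform on $\Sigma$. Take $m$ large.
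\end{proof}

The growth hypothesis enters through the next lemma.

\begin{lemma}\label{l:growth}
Let $f$ be smooth, satisfy $(1)$ and have $a<b$.
\begin{itemize}
\item[(i)] $\mu e_1\in K$ for every $\mu\in(a,b)$.
\item[(ii)] No nontrivial linear combination of $f',f'',\dots$ is constant.
\item[(iii)] For $j\ge3$, $f^{(j)}$ takes both signs.
\item[(iv)] If $f$ is not convex and $(c_2,c_3)\ne0$, then $c_2f''+c_3f'''$ takes both signs.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\eta$ be a smooth nonincreasing probability density on $[0,\infty)$, of compact support and constant near $0$. The points $P^\pm(T)=T^{-1}\int_0^\infty A(\pm s)\eta(s/T)\,ds$ lie in $K$. Integrating by parts, as $T\to\infty$,
\[ j!\,P^\pm_j(T)=O(1/T)+(\mp1)^j\,T^{-j}\int_0^\infty f(\pm Ts)\,\eta^{(j)}(s)\,ds . \]
For $j\ge2$ this tends to $0$ by (1). For $j=1$ the last term is the average of $f(\pm Ts)/(\pm Ts)$ against the probability density $-s\eta'(s)$, which has compact support in $(0,\infty)$. Hence $P_1^-(T)<\mu<P_1^+(T)$ for large $T$. The point of the segment $[P^-(T),P^+(T)]$ with first coordinate $\mu$ tends to $\mu e_1$.

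(ii) Among all relations $\sum_{j\ge i}c_jf^{(j)}=c_0$ with $c_i\ne0$ and $i\ge1$, take one with $i$ least. For $d$ large it is an affine equation holding on $K$. By (i), $c_1\mu=c_0$ for all $\mu\in(a,b)$, so $c_1=c_0=0$. Thus $i\ge2$, and integrating the relation lowers $i$, a contradiction.

(iii) Take $\chi\in C_c^\infty(\RR)$ with $\chi\ge0$ and $\chi=1$ near $0$. By (1),
\[ \int f^{(j)}(s)\chi(s/T)\,ds=(-1)^jT^{1-j}\int f(Ts)\chi^{(j)}(s)\,ds\ \to\ 0 . \]
If $f^{(j)}$ had one sign it would vanish identically, against (ii).

(iv) The case $c_2=0$ is (iii). Otherwise put $\sigma=c_3/c_2$ and $w=f+\sigma f'$. By (1),
\[ \int_0^Tw(s-\sigma r)e^{-r}\,dr=f(s)-e^{-T}f(s-\sigma T)\ \to\ f(s). \]
If $w$ were convex or concave, so would $f$ be. But $f$ is not convex, and $a<b$ rules out concavity.
\end{proof}

\subsection{A singularity of order $k$}\label{s:sing}

\begin{prop}\label{p:crit}
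Let $f$ be smooth and satisfy $(1)$, let $q,\phi$ be as in Lemma \ref{l:q}, and let $k\ge1$. Suppose that no nonzero $(c_2,\dots,c_k)$ satisfies
\begin{equation}\label{e:sign}
\sum_{j=2}^kc_j\,\phi(x)^{j+1}f^{(j)}(s)\ge0\qquad\hbox{for all }x\in\Omega,\ s\in\RR .
\tag{$S_k$}
\end{equation}
Then $F$ has a Morin singularity of order $k$ in $C_c^\infty(\Omega)$.
\end{prop}

For $k=1$ the assumption is vacuous.

\begin{proof}
Take $d=k+1$. The range of $q$ is a compact subset of $(a,b)$, so $qe_1\in\cM$ by Lemma \ref{l:growth}(i). Define
\[ \ell(M)=DH(0)(M-qe_1),\qquad S=\ell(\cM)\subset\RR^d . \]
The set $S$ is convex and contains $0$.

Suppose that $c\cdot y\le0$ for all $y\in S$. Test this on the mixtures $(1-\theta)qe_1+\theta P$, where $P\in K$ and $\theta\in C_c^\infty(\Omega)$, $0\le\theta\le1$. As $\theta$ is arbitrary,
\[ c_1\phi(x)^2(P_1-q(x))+\sum_{j=2}^dc_j\phi(x)^{j+1}P_j\ge0\qquad\hbox{for all }x\in\Omega,\ P\in K. \]
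Taking $P=\mu e_1$ with $\mu$ on either side of $q(x)$ gives $c_1=0$. Taking $P=A(s)$ then gives $(S_d)$ for the coefficients $c_j/j!$.

This has two consequences. First, $S$ has interior points. Otherwise it lies in a hyperplane $c^\perp$, the above applies to both $c$ and $-c$, and Lemma \ref{l:growth}(ii) is contradicted. Second, the interior of $S$ meets the axis $\RR e_d$. Otherwise a separating hyperplane gives a nonzero $c$ with $c_d=0$ and $c\cdot y\le0$ on $S$, hence a nonzero solution of \eqref{e:sign}. So $S$ has an interior point $y_*\ne0$ on this axis.

Choose $M_0,\dots,M_d\in\cM$ whose images $\ell(M_i)$ are the vertices of a $d$-simplex with $y_*$ in its interior. Apply Proposition \ref{p:real} to the mixtures $(1-\epsilon)qe_1+\epsilon M_i$, with $\delta=\epsilon^2$. In $C^1(\Sigma,E^d)$,
\[ A(u_\tau)-qe_1=\epsilon\sum_i\tau_i(M_i-qe_1)+O(\epsilon^2). \]
By Proposition \ref{p:H}(ii), as $\epsilon\to0$ the maps $\tau\mapsto\epsilon^{-1}(h_1,\dots,h_d)(u_\tau)$ converge in $C^1(\Sigma)$ to the affine isomorphism $\tau\mapsto\sum\tau_i\ell(M_i)$. For small $\epsilon$ they therefore take the value $y_*$ at an interior point $\tau$, with invertible derivative. The corresponding $u_\tau$ is a Morin singularity of order $k$.
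\end{proof}

We now check the assumption of Proposition \ref{p:crit}, for every $k$, in the setting of Theorem \ref{t:1}. Suppose \eqref{e:sign} holds, and let $j$ be the least index with $c_j\ne0$. In case (D), $\phi=\psi_1$ takes all small positive values. In case (H), $\phi$ takes all small values of both signs. Dividing by $\phi(x)^{j+1}$ and letting $\phi(x)\to0^+$, we find
\[ c_jf^{(j)}\ge0\quad\hbox{on }\RR . \]
Lemma \ref{l:growth}(iii) forces $j=2$. In case (D) this contradicts Lemma \ref{l:growth}(iv). In case (H), letting $\phi(x)\to0^-$ gives also $c_2f''\le0$. Then $f''\equiv0$, against Lemma \ref{l:growth}(ii). So for smooth $f$ there are Morin singularities of every order.

\subsection{A point with $k+1$ preimages}\label{s:count}

\begin{lemma}\label{l:unfold}
If $f$ is smooth and $F$ has a Morin singularity $u_*$ of order $k$, then some $g$ has $k+1$ preimages at which $DF$ is invertible.
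\end{lemma}

\begin{proof}
Write $P(t)=h_{k+1}(u_*)\,t(t-1)\cdots(t-k)=\sum_{j=1}^{k+1}p_jt^j$. Since $(h_1,\dots,h_k)$ is a submersion at $u_*$, there are points $u_\sigma\to u_*$, as $\sigma\to0^+$, with $h_j(u_\sigma)=p_j\sigma^{k+1-j}$ for $j\le k$. Let $(z_\sigma,t_\sigma)=\Phi(u_\sigma)$. By Taylor's formula,
\[ \sigma^{-k-1}\big(h(z_\sigma,t_\sigma+\sigma t)-h(z_\sigma,t_\sigma)\big)\ \to\ P(t) \]
in $C^1$ on bounded sets. For small $\sigma$ the left side has $k+1$ simple zeros. Take $g=F(u_\sigma)$.
\end{proof}

Now let $f$ be merely continuous. Let $\eta$ be a smooth probability density, positive on $(-r,r)$ and zero elsewhere. Put $\tilde f(s)=\int f(s+y)\eta(y)\,dy$, and let $\tilde F$ be the corresponding map.

\begin{prop}\label{p:transfer}
If some $\tilde g$ has $N$ preimages under $\tilde F$ at which $D\tilde F$ is invertible, then a nonempty open set of points of $Y$ has at least $N$ preimages under $F$.
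\end{prop}

\begin{proof}
Let $Q:[0,1]\to[-r,r]$ invert the distribution function of $\eta$. It is continuous, and smooth on $(0,1)$. Set $w_m=\zeta_m\,Q(\{mx_1\})\in C_c^\infty(\Omega)$. By \eqref{e:RL}, if $v_m\to v$ in $C(\overline\Omega)$, then $f(v_m+w_m)\to\tilde f(v)$ weak$^*$.

For $\lambda\in[0,1]$ and $\|e\|_Y<1/m$ consider the compact maps of $C(\overline\Omega)$
\[ T_\lambda(v)=(1-\Delta)^{-1}\big(v+\tilde g+(1-\lambda)\tilde f(v)+\lambda f(v+w_m)+\lambda e\big). \]
The map $T_0$ does not depend on $m$ or $e$. The given preimages are nondegenerate fixed points of $T_0$, so they have Leray-Schauder index $\pm1$. Enclose them in disjoint closed balls $B_i$ containing no other fixed point.

For large $m$, no $T_\lambda$ has a fixed point on $\partial B_i$. Otherwise we would have such points $v_m$ along a sequence $m\to\infty$. They are bounded in $X$, so a subsequence converges uniformly. By the first paragraph, its limit is a fixed point of $T_0$ on $\partial B_i$, which is impossible.

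Hence $T_1$ has a fixed point $v_i$ in each $B_i$. The $N$ functions $v_i+w_m$ are preimages under $F$ of $\tilde g-\Delta w_m+e$.
\end{proof}

The smooth function $\tilde f$ inherits (1) from $f$, and its interval $(a,b)$ contains that of $f$. If $f$ is not convex and $r$ is small, $\tilde f$ is not convex either. So $\tilde F$ has Morin singularities of every order. Lemma \ref{l:unfold} and Proposition \ref{p:transfer} complete the proof of Theorem \ref{t:1}.

\section{Exact counts and Theorem \ref{t:2}}\label{s:2}

Part (a) combines Theorem \ref{t:1} with the classical comparison argument for convex $f$, which we include to settle the borderline cases. For part (b) we find a fiber on which the number of preimages changes by one at a time.

\subsection{Two or unbounded}

If $f$ is not convex or $b>\mu_2$, Theorem \ref{t:1} gives $\cN(f)=\infty$. So let $f$ be convex with $b\le\mu_2$. All its difference quotients are at most $\mu_2$.

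Suppose $f$ has slope $\mu_1$ on an interval containing $0$. Then $F(t\psi_1)=F(0)$ for all small $t$ of one sign. Suppose it has slope $\mu_2$ on such an interval, and hence on $[0,\infty)$. Solve $-\Delta w=\mu_2|\psi_2|$. By the maximum principle $w+t\psi_2\ge0$ for $|t|\le1$, so these functions all have the same image. In both cases $\cN(f)=\infty$.

Now exclude these two cases. Proposition \ref{p:crit} for $\tilde f$ with $k=1$, Lemma \ref{l:unfold} and Proposition \ref{p:transfer} give $\cN(f)\ge2$. Let $u_1\ne u_2$ have the same image. Then $v_{12}=u_2-u_1$ solves $-\Delta v_{12}=q_{12}v_{12}$. Here $q_{12}\le\mu_2$ is the bounded difference quotient of $f$, set equal to $0$ where $v_{12}=0$.

We claim that $0$ is the lowest eigenvalue of $-\Delta-q_{12}$. If not, the span of $v_{12}$ and the ground state contains a nonzero $w\perp\psi_1$, and
\[ 0\ge\int|\nabla w|^2-q_{12}w^2\ge\int(\mu_2-q_{12})w^2\ge0 . \]
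So $w$ is an eigenfunction for $\mu_2$. Being analytic, it is nonzero almost everywhere, and thus $q_{12}=\mu_2$ almost everywhere. By convexity $f$ has slope $\mu_2$ on $[u_1(x),\infty)$ for almost every $x$. As $u_1$ vanishes on $\partial\Omega$, it has that slope on $[0,\infty)$, which was excluded.

By (L2), preimages of a point are therefore strictly ordered in $\Omega$. Suppose there are three, $u_1<u_2<u_3$. Convexity gives $q_{12}\le q_{23}$, while the two equations give $\int(q_{23}-q_{12})v_{12}v_{23}=0$. Hence $q_{12}=q_{23}$, and $f$ is affine on $[u_1(x),u_3(x)]$ for each $x\in\Omega$. The slope is locally constant in $x$, hence constant, and it equals $\mu_1$ because $v_{12}>0$. Letting $x$ approach $\partial\Omega$, we see that $f$ has slope $\mu_1$ on an interval containing $0$. This was also excluded, and (a) is proved.

\subsection{Global fibers}

From now on $q=\mu_1$ and $\phi=\psi_1$. The next result is essentially that of \cite{BP}, and it holds for all three boundary conditions.

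\begin{prop}\label{p:global}
Suppose $(2)$ and $(3)$. Then $\Phi:X\to W\times\RR$ is a diffeomorphism, and $h(z,t)\le C-\epsilon|t|$ for constants $C,\epsilon>0$ independent of $z$.
\end{prop}

\begin{proof}
Let $V$ be the subspace of the form domain of $-\Delta$ orthogonal to $\psi_1$. By (3), the map $w\mapsto-\Delta w-\Pi f(w+t\psi_1)$ from $V$ to its dual is Lipschitz and strongly monotone, hence bijective. So $\Phi(u)=(z,t)$ has a unique weak solution. It lies in $X$ by (L1), since $f(u)-f(0)$ is $u$ times a bounded function. The same argument shows that $D\Phi(u)$ is invertible.

By (2), $f(s)\ge\mu_1s+\epsilon|s|-C$. Therefore
\[ h=\mu_1t-\int f(u)\psi_1\le C'-\epsilon\int|u|\psi_1\le C'-\epsilon|t| . \qedhere \]
\end{proof}

If $f$ is real analytic, so are $\Phi$, its inverse and $h(z,\cdot)$. Since $h(z,\cdot)$ is proper, its level sets are finite. This is the last assertion of (b).

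\subsection{Every number occurs}

Assume the hypotheses of (b) and fix $N$. By Theorem \ref{t:1} there are $s_0\in\RR$ and a nonempty open set $O\subset W$ such that $z+s_0\psi_1$ has at least $N$ preimages for each $z\in O$. We may assume $\Pi F(0)\notin O$. Choose $T$ with $h(z,t)<s_0$ for $|t|\ge T$.

{\it Nondegenerate critical points.} Along fibers, $DF(u)\,\partial_tu=h_1\psi_1$. Where $h_1=0$, the function $\varphi=\partial_tu$ lies in $\ker DF(u)$ and has $\langle\varphi,\psi_1\rangle=1$. By (3), $0$ is then the lowest eigenvalue of $DF(u)$, so $\varphi>0$ spans the kernel. Differentiating the identity along $\xi\in X$ and pairing with $\varphi$, we get
\[ Dh_1(u)\,\xi=-\int f''(u)\,\varphi^2\,\xi . \]
This functional vanishes only if $f''(u)\equiv0$. Since $f$ is affine on no interval, $u$ would be constant, hence $u=0$, and this does not happen over $O$.

So $\{\partial_th=0\}$ is a smooth hypersurface of $O\times\RR$, and its projection to $O$ is Fredholm of index zero. By the Sard-Smale theorem \cite{Sm}, the projection has a regular value $z$. For this $z$ all critical points of $h(z,\cdot)$ are nondegenerate. After shrinking $O$ around it, the critical points in $[-T,T]$ are among finitely many distinct smooth branches $t_i(z)$ of nondegenerate critical points.

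{\it Distinct critical values.} Let $u_i=u(z,t_i(z))$. We claim that for $i\ne j$ the equality $F(u_i)=F(u_j)$ cannot hold on an open set of $z$. Suppose it does, and differentiate along $\dot z\in W$:
\[ DF(u_i)\dot u_i=\dot z+\dot h\,\psi_1=DF(u_j)\dot u_j . \]
Pairing with the kernel vectors gives $\langle\dot z,\varphi_i\rangle=-\dot h=\langle\dot z,\varphi_j\rangle$ for all $\dot z$. Hence $\varphi_i=\varphi_j$, and so $f'(u_i)=f'(u_j)$ on the whole open set. It follows that $DF(u_i)=DF(u_j)$ and $\dot u_i-\dot u_j\in\RR\varphi_i$. Differentiating $f'(u_i)=f'(u_j)$ along $\dot z$, we find
\[ \big(f''(u_i)-f''(u_j)\big)\dot u_i\in\RR\,f''(u_j)\varphi_i . \]
The vectors $\dot u_i$ fill a hyperplane of $X$. So multiplication by the continuous function $f''(u_i)-f''(u_j)$ has finite rank, and this function is zero.

Now differentiate $f'(u_i)=f'(u_j)$ in $x$, obtaining $f''(u_i)\nabla(u_i-u_j)=0$. On a ball where $f''(u_i)=f''(u_j)$ vanishes identically, both $u_i$ and $u_j$ are constant. Thus $\nabla(u_i-u_j)=0$ on a dense subset of $\Omega$, and $u_i=u_j$ by the boundary condition. This is absurd, and the claim follows.

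We may therefore pick $z\in O$ for which the critical points of $h(z,\cdot)$ in $[-T,T]$ are nondegenerate and have distinct values. For $s\ge s_0$, count the solutions of $h(z,t)=s$. The count is at least $N$ at $s_0$, is zero for large $s$, and is locally constant away from finitely many critical values. At a critical value it differs by one from the count on either side. So it takes the value $N$, and Theorem \ref{t:2} is proved.

\section{Proof of Theorem \ref{t:3}}\label{s:3}

Here $\mu_1=0$ and $\psi_1$ is constant. For smooth $f$, Lemma \ref{l:growth}(iv) shows that $(S_3)$ has no nonzero solution, so Proposition \ref{p:crit} gives a swallowtail. Apply this to $\tilde f$, and use Lemma \ref{l:unfold} and Proposition \ref{p:transfer}. This proves (a).

For (b) we take $f$ small and barely nonconvex, with $f''$ satisfying a differential inequality. Such an inequality survives averaging, and it limits the oscillation of the height on every fiber.

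\subsection{An upper bound}

Fix $k\ge1$ and set
\[ \rho(s)=\frac1{1+s^2},\qquad\omega(s)=s^{2k}\rho(s)^{k+1},\qquad\gamma_0''=\omega,\quad\gamma_0(0)=\gamma_0'(0)=0 . \]
Then $\omega\ge0$ and $|\omega^{(j)}|\le C\rho$ for $j\le2k$. Also $\omega^{(2k)}>0$ near $0$, and $\omega/\rho$ is bounded away from zero outside any neighborhood of $0$. Hence there are $\Lambda,c_0>0$ with
\[ \omega^{(2k)}+\Lambda\omega\ge2c_0\,\rho . \]

\begin{prop}\label{p:upper}
For all small $\delta>0$ the following holds. If $\gamma$ is smooth, with
\[ |\gamma'-\gamma_0'|\le\delta,\qquad|\gamma^{(j)}-\gamma_0^{(j)}|\le\delta\rho\quad(2\le j\le2k+2), \]
then $f=\delta\gamma$ satisfies $(2)$ and $(3)$, and $\cN(f)\le2k+2$.
\end{prop}

\begin{proof}
The function $\gamma_0'$ is bounded, with a negative limit at $-\infty$ and a positive one at $+\infty$. This gives (2) and (3), so Proposition \ref{p:global} applies. Write $[v]$ for the mean of $v$ on $\Omega$. Rescale $t$ and $h$ so that, on a fiber, $[u]=t$ and $F(u)=z+h$. Then
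\[ u=t+Rz+\delta R\gamma(u),\qquad h=-\delta\,[\gamma(u)] . \]
The operator $R$ is bounded on $L^\infty$. Being symmetric, it is also bounded in the $L^1$ norm. Below, constants do not depend on $z$, $t$, $\gamma$ or $\delta$, and derivatives of $u$ and $h$ are taken in $t$.

{\it Estimates along a fiber.} From $u'=1+\delta R(\gamma'(u)u')$ we get $\|u'-1\|_\infty\le C\delta$. For $2\le j\le2k+2$ we have $u^{(j)}=\delta R\Gamma_j$, where
\[ \Gamma_j=\partial_t^j\,\gamma(u)=\gamma'(u)u^{(j)}+\gamma^{(j)}(u)(u')^j+\cdots . \]
Each omitted term is some $\gamma^{(i)}(u)$, $2\le i<j$, times derivatives of $u$ of order below $j$, at least one of them of order two or more. By induction $\|u^{(j)}\|_\infty\le C\delta$, and therefore
\[ |\Gamma_j-\omega^{(j-2)}(u)|\le C\delta\rho(u)+C|u^{(j)}| . \]
Let $r(t)=[\rho(u)]>0$. Then $\|u^{(j)}\|_1\le C\delta\,(r+\|u^{(j)}\|_1)$, so $\|u^{(j)}\|_1\le C\delta r$. Consequently $y=-h''/\delta$ satisfies
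\[ y^{(j)}=[\omega^{(j)}(u)]+O(\delta r),\qquad0\le j\le2k . \]
For small $\delta$ this yields
\[ y\ge-C\delta r,\qquad|y^{(2k)}|\le Cr,\qquad y^{(2k)}+\Lambda y\ge c_0r . \]
Since $|\rho'|\le\rho$, we also have $|r'|\le2r$. So $r$ varies by a factor at most $e^2$ on intervals of length at most $1$.

{\it Short intervals.} There is $\lambda\in(0,1]$, independent of $\delta$, such that $y$ has at most $2k$ zeros on any interval $J$ of length at most $\lambda$. Indeed, if it has more, each of $y,y',\dots,y^{(2k)}$ vanishes somewhere in $J$. Then $|y|\le C\lambda^{2k}r$ on $J$. At a zero of $y^{(2k)}$ we obtain $c_0r\le\Lambda y\le C\Lambda\lambda^{2k}r$, which fails for small $\lambda$.

{\it Long intervals.} Let $J$ have length between $\lambda/2$ and $\lambda$. Let $\chi\ge0$ be a translate of a fixed smooth bump of integral one, supported in $J$. Then
\[ c_0\min_Jr\le\int y\,(\chi^{(2k)}+\Lambda\chi)\le C\int_J|y| . \]
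Since $y\ge-C\delta r$, we conclude that $\int_Jy\ge\int_J|y|-C\delta\min_Jr>0$ for small $\delta$. Every interval of length at least $\lambda$ splits into such pieces. So $h'$ cannot vanish at two points a distance $\lambda$ or more apart.

The zeros of $h'$ thus lie in an interval of length $\lambda$. By Rolle's theorem there are at most $2k+1$ of them, and $h$ takes each value at most $2k+2$ times.
\end{proof}

\subsection{The possible values of $\cN(f)$}

Fix $\delta$ as in Proposition \ref{p:upper}. Let $P$ be the polynomial of degree at most $2k+1$ which interpolates $e^{s^2}\gamma_0(s)$ at $2k+2$ distinct nodes. Since $\gamma_0$ vanishes to order $2k+2$ at $0$, the coefficients of $P$ tend to $0$ with the nodes. For nodes close to $0$, Proposition \ref{p:upper} therefore applies to $\gamma=\gamma_0-e^{-s^2}P$. The nodes, seen as constant functions, are preimages of $0$, so $\cN(\delta\gamma)=2k+2$. The function $\gamma$ has at least four zeros, all isolated, so it is not convex.

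Conversely, suppose (2) and (3), and let $\cN(f)$ be finite. Take $z$ and $s$ for which $h(z,\cdot)-s$ has $\cN(f)$ zeros. This function is negative at both ends, so an even number $c$ of its zeros are sign changes. The others are $d_+$ strict local maxima and $d_-$ strict local minima. A small change of $s$ produces at least $c+2\max(d_+,d_-)$ zeros. Hence $d_+=d_-$ and $\cN(f)$ is even. For nonconvex $f$ it is at least $4$, by (a).

Finally let $k=1$, and define $\gamma$ by
\[ \gamma''(s)=\frac{s^2-\epsilon}{(1+s^2)^2},\qquad\gamma'(0)=\frac\delta2,\qquad\gamma(0)=0 , \]
with $\epsilon>0$ much smaller than $\delta$. Proposition \ref{p:upper} and part (a) give $\cN(\delta\gamma)=4$. By Lemma \ref{l:unfold} there is no Morin singularity of order above three.

The zeros of $\gamma''$ are $\pm\sqrt\epsilon$, and those of $\gamma'''$ are $0$ and $\pm\sqrt{1+2\epsilon}$. At the first three of these points $\gamma'$ is close to $\delta/2$. At the last two it is close to $\delta/2\pm(\pi/8-1/4)$. So no two of $\gamma',\gamma'',\gamma'''$ share a zero, and $f=\delta\gamma$ satisfies all the hypotheses of the Calanchi-Tomei-Zaccur theorem. This proves Theorem \ref{t:3}.

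\section{Appendix: weak convergence and smoothness}

\noindent{\bf Proof of Proposition \ref{p:H}.}
(i) Let $\beta_m\to0$ weak$^*$, and let $v_m$ be any sequence in the unit ball of $Z$. Every subsequence of $v_m$ has a uniformly convergent subsequence, so $\beta_mv_m\to0$ weakly in $Y$. By (L1), $R:Y\to Z$ is compact. Hence $R(\beta_mv_m)\to0$ in $Z$ and $\langle\beta_mv_m,\phi\rangle\to0$. This means that $|\beta_m|_*\to0$.

(ii) The bilinear maps $(\beta,v)\mapsto R(\beta v)$ and $(\beta,v)\mapsto\langle\beta v,\phi\rangle$ extend boundedly to $E\times Z$. Write $R\beta$ for the operator $v\mapsto R(\beta v)$ on $Z$. If $|\beta_1|_*<1$, then $I-R\beta_1$ is invertible. For $j=1,\dots,d$ define recursively
\begin{gather*}
y_j=\sum_{i=2}^j\beta_i\sum_{j_1+\dots+j_i=j}v_{j_1}\cdots v_{j_i},\\
v_j=(I-R\beta_1)^{-1}(\delta_{j1}\phi+Ry_j),\qquad H_j(\beta)=-\langle\beta_1v_j+y_j,\phi\rangle ,
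\end{gather*}
where the indices $j_1,\dots,j_i$ are positive and $y_1=0$. Only bounded multilinear maps and inversion of operators are involved, so $H$ is smooth. At $\beta=0$ we have $v_1=\phi$ and $v_j=0$ for $j\ge2$. Therefore $H_j(\beta)=-\langle\beta_j\phi^j,\phi\rangle+O(|\beta|_*^2)$.

Now let $\beta=A(u)-qe_1$ with $|\beta_1|_*<1$. The equation $D\Phi(u)v=(w,t)$ is equivalent to $(I-R\beta_1)v=Rw+t\phi$. It has a unique solution in $Z$, and this solution lies in $X$. So $\Phi$ is a local diffeomorphism at $u$.

Write the fiber through $u$ as $u+v(t)$, with $\langle v(t),\phi\rangle=t$, and put
\[ G(t)=f(u+v)-f(u)-qv=\sum_{i=1}^d\beta_iv^i+O(t^{d+1}). \]
The function $F(u+v)-F(u)=(-\Delta-q)v-G$ is a multiple of $\phi$. Hence $v=t\phi+RG$, and the height changes by $-\langle G,\phi\rangle$. Comparing powers of $t$ shows that the Taylor coefficients of $v$ and of the height obey the recursion above. Thus $h_j(u)=H_j(\beta)$. \qed

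\end{document}
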